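# A short proof of the Calmès–Hornbostel theorems on tensor-triangulated categories and dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès and Hornbostel proved that pull-back, push-forward and tensor product preserve the dualities $[-,K]$ of closed symmetric monoidal categories. They also proved composition, base change and projection formulas for these functors, in the plain, suspended and triangulated settings. We prove all of this from two short lemmas. Each formula reduces to one equation at the object $K$, and in every case that equation is trivial or is a definition.

## 1. Introduction

### Previous results

The main theorems of [CH] are collected in Theorem 1 below. They underlie the push-forwards for Witt groups of schemes. The only proof of the whole statement that I know is the original one [CH, §§1–5]. It develops a calculus of mates for adjunctions with parameters, and then a suspended version of that calculus. The five formulas of Theorem 1(ii) alone take eight applications of a cube lemma and five further lemmas identifying mates. The verifications for the tensor product functor are omitted there.

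Shorter arguments are known for parts of the theorem, and I use their ideas.

- Sun and Zheng [SZ, Appendix A] work with transposes of pairings and show that a lax symmetric functor preserves dualities. Lemma 3(a) below is their Constructions A.4.5–A.4.6. It gives the unsuspended pull-back and push-forward.
- Lemma 3(b),(c) are variants of the Eilenberg–Kelly correspondence between monoidal and closed functors and transformations [EK]. Lax monoidal functors equipped with a map $FK\to L$ are also studied by Demirdilek [De].
- Lemma 4 is a form of Kelly's doctrinal adjunction [Ke].
- Calmès, Harpaz and Nardin [CHN] use the fact that the projection morphism is monoidal in their projection formula for Poincaré ∞-categories of schemes. Huang and Xie [HX] prove dg versions of the formulas for schemes.
- Theorem 1(iii) appears in Fausk–Hu–May [FHM, Propositions 2.4, 2.9]. Exactness of adjoints is classical [Ne, Lemma 5.3.6].

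### What is new

The contribution is a single short proof of the whole theorem, with the same hypotheses and the same canonical maps. It is simpler in three ways.

1. One two-line computation, Lemma 3(c), replaces the five separate proofs of the five formulas. No cubes or adjunctions with parameters occur.
2. No second theory is needed for suspensions. Lemma 4 treats $\otimes$ and $T$ at once, and no sign enters the proof.
3. The tensor product is a special case of the same lemmas, so the verifications omitted in [CH] are included.

The method also gives a stronger result, Theorem 2. It is a necessary and sufficient condition for any canonical transformation to preserve dualities.

All the ingredients credited above are reproved in the form needed. Apart from the basic properties of adjunctions and distinguished triangles, the proof of Theorem 1 uses only the Yoneda lemma, the five lemma and one instance of Mac Lane's coherence theorem. Numbering in [CH] refers to the arXiv version.

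## 2. Statement

### Dualities

Let $\mathcal C$ be closed symmetric monoidal, with symmetry $s$ and evaluation $\mathrm{ev}:[B,K]\otimes B\to K$. Fix $K$ and put $D=[-,K]$. A map $u:A\to DB$ is determined by its *pairing*
$$\langle u\rangle=\mathrm{ev}\circ(u\otimes1):A\otimes B\to K,$$
and every map $A\otimes B\to K$ arises in this way. The bidual map $\varpi_A:A\to DDA$ is defined by $\langle\varpi_A\rangle=\mathrm{ev}\circ s$. We write $(\mathcal C,K)$ for $(\mathcal C,D,\varpi)$. It is a *category with duality* if
$$D(\varpi_A)\circ\varpi_{DA}=1.\tag{D}$$

A *duality preserving functor* $\{F,\phi\}$ is a functor with a natural map $\phi:FD\to DF$ such that
$$\phi_{DA}\circ F\varpi_A=D(\phi_A)\circ\varpi_{FA}.\tag{P}$$
These compose by $\{G,\psi\}\{F,\phi\}=\{GF,\psi F\circ G\phi\}$. A natural transformation $\rho:\{F,\phi\}\to\{G,\psi\}$ is *duality preserving* if
$$\phi_A=D(\rho_A)\circ\psi_A\circ\rho_{DA}.\tag{M}$$
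Products of categories carry the componentwise structure.

### The canonical maps

Suppose given a base category, together with:

- a closed symmetric monoidal category $\mathcal C_X$ for each object $X$;
- a strong symmetric monoidal functor $f^*:\mathcal C_Y\to\mathcal C_X$ for each $f:X\to Y$, with structure isomorphism $\alpha:f^*A\otimes f^*B\to f^*(A\otimes B)$;
- natural isomorphisms $a:f^*g^*\to(gf)^*$ satisfying $a\circ f^*\alpha\circ\alpha=\alpha\circ(a\otimes a)$.

Whenever we write $f_*$ or $f^!$, we assume that the corresponding adjoints $f^*\dashv f_*\dashv f^!$ exist. The counits are $e:f^*f_*\to1$ and $\mathrm{tr}:f_*f^!\to1$. For any adjunction $L\dashv R$, the adjunct of $u:A\to RB$ is written $u^\flat:LA\to B$.

Let
$$\chi:(A\otimes B)\otimes(A'\otimes B')\to(A\otimes A')\otimes(B\otimes B')$$
be the interchange, a composite of associators and one symmetry. For a commutative square $f\bar g=g\bar f$ in the base, put $\xi=a^{-1}\circ a:\bar g^*f^*\to\bar f^*g^*$.

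The maps of [CH, §§4–5] are defined by the following equations.

| Map | Defining equation |
|---|---|
| $\lambda:f_*A\otimes f_*B\to f_*(A\otimes B)$ | $\lambda^\flat=(e\otimes e)\circ\alpha^{-1}$ |
| $\beta:f^*[A,K]\to[f^*A,f^*K]$ | $\langle\beta\rangle=f^*(\mathrm{ev})\circ\alpha$ |
| $\zeta:f_*[A,f^!K]\to[f_*A,K]$ | $\langle\zeta\rangle=\mathrm{tr}\circ f_*(\mathrm{ev})\circ\lambda$ |
| $\tau:[A,K]\otimes[B,M]\to[A\otimes B,K\otimes M]$ | $\langle\tau\rangle=(\mathrm{ev}\otimes\mathrm{ev})\circ\chi$ |
| $b:(gf)_*\to g_*f_*$ | $b^{\flat\flat}=e\circ a$ |
| $\varepsilon:f^*g_*\to\bar g_*\bar f^*$ | $\varepsilon^\flat=\bar f^*(e)\circ\xi$ |
| $\pi:f_*A\otimes B\to f_*(A\otimes f^*B)$ | $\pi^\flat=(e\otimes1)\circ\alpha^{-1}$ |
| $c:f^!g^!\to(gf)^!$ | $\mathrm{tr}\circ(gf)_*c=\mathrm{tr}\circ g_*(\mathrm{tr})\circ b$ |
| $\gamma:\bar f^*g^!\to\bar g^!f^*$ | $\mathrm{tr}\circ\bar g_*\gamma=f^*(\mathrm{tr})\circ\varepsilon^{-1}$ |
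| $\theta:f^!K\otimes f^*M\to f^!(K\otimes M)$ | $\mathrm{tr}\circ f_*\theta=(\mathrm{tr}\otimes1)\circ\pi^{-1}$ |

As in [CH], a statement involving $\gamma$ assumes that $\varepsilon$ is invertible, and one involving $\theta$ assumes that $\pi$ is invertible.

**Theorem 1** (Calmès–Hornbostel).

**(i)** *Each $(\mathcal C,K)$ is a category with duality. For $\iota:K\to M$ and $f:X\to Y$, the following functors are duality preserving:*
$$\begin{aligned}
I_\iota=\{\mathrm{Id},[1,\iota]\}&:(\mathcal C,K)\to(\mathcal C,M),\\
\{f^*\}=\{f^*,\beta\}&:(\mathcal C_Y,K)\to(\mathcal C_X,f^*K),\\
\{f_*\}=\{f_*,\zeta\}&:(\mathcal C_X,f^!K)\to(\mathcal C_Y,K),\\
\{\otimes\}=\{\otimes,\tau\}&:(\mathcal C,K)\times(\mathcal C,M)\to(\mathcal C,K\otimes M).
\end{aligned}$$

**(ii)** *The following transformations are duality preserving. The object on the right defines the duality on the source category.*
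$$\begin{aligned}
a&:I_a\{f^*\}\{g^*\}\to\{(gf)^*\}, &&K;\\
b&:\{(gf)_*\}I_c\to\{g_*\}\{f_*\}, &&f^!g^!K;\\
\varepsilon&:\{f^*\}\{g_*\}\to\{\bar g_*\}I_\gamma\{\bar f^*\}, &&g^!K;\\
\alpha&:I_\alpha\{\otimes\}(\{f^*\}\times\{f^*\})\to\{f^*\}\{\otimes\}, &&(K,M);\\
\pi&:\{\otimes\}(\{f_*\}\times\mathrm{Id})\to\{f_*\}I_\theta\{\otimes\}(\mathrm{Id}\times\{f^*\}),\quad &&(f^!K,M).
\end{aligned}$$

**(iii)** *The map $\zeta$ is invertible for all $A,K$ if and only if $\pi$ is invertible for all $A,B$.*

**(iv)** *If the given data are suspended, or triangulated, then the above holds for suspended, or triangulated, categories with duality.*

The definitions for (iv) are recalled in §5. Theorem 1 contains the six results that [CH] calls its main theorems (4.1.2, 4.2.9, 5.1.3, 5.1.9, 5.2.1, 5.5.1). It also contains Propositions 4.3.3, 4.4.2, 4.4.6 and 5.4.1 there.

## 3. Two lemmas

Suppose every category under consideration carries an operation $O:\mathcal C^n\to\mathcal C$. We will use $O=\otimes$ and, in §5, $O=T$.

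An *$O$-functor* is a functor $F$ with a natural map
$$m_F:O(FA_1,\dots,FA_n)\to FO(A_1,\dots,A_n).$$
Composites are $O$-functors by $m_{GF}=G(m_F)\circ m_G$. A natural transformation $\rho:F\to G$ *respects $O$* if
$$\rho\circ m_F=m_G\circ O(\rho).$$
By naturality, such transformations are closed under composition, cartesian products, and whiskering by $O$-functors on either side. If one is invertible, its inverse respects $O$. We call these facts the *closure properties*.

A $\otimes$-functor is *symmetric* if $Fs\circ m=m\circ s$. Composites and products of symmetric $\otimes$-functors are symmetric. Given a symmetric $\otimes$-functor $F:\mathcal C\to\mathcal C'$ and a map $t:FK\to K'$, define
$$F_t=\{F,\phi\}:(\mathcal C,K)\to(\mathcal C',K'),\qquad\langle\phi_A\rangle=t\circ F(\mathrm{ev})\circ m.$$

We compute with three rules, valid for $u:A\to DB$:
$$\langle Dw\circ u\circ v\rangle=\langle u\rangle\circ(v\otimes w),\tag{1}$$
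$$\langle Du\circ\varpi_B\rangle=\langle u\rangle\circ s,\tag{2}$$
$$\langle\phi_B\circ Fu\rangle=t\circ F\langle u\rangle\circ m.\tag{3}$$
Rule (1) is naturality of the tensor–Hom adjunction. Rules (2) and (3) follow from (1) by naturality of $s$ and of $m$. Taking $u=Dw$ in (2) and (3) shows that $\varpi$ and $\phi$ are natural.

**Lemma 3.**

(a) *$(\mathcal C,K)$ satisfies* (D), *and $F_t$ satisfies* (P).

(b) *$G_{t'}F_t=(GF)_{t'\circ Gt}$ and $F_t\times G_{t'}=(F\times G)_{(t,t')}$.*

(c) *If $\rho:F\to G$ respects $\otimes$ and $t=t'\circ\rho_K$, then $\rho:F_t\to G_{t'}$ satisfies* (M).

*Proof.* Write $G_{t'}=\{G,\psi\}$. In each case we compare pairings.

(a) By (2), $\langle D\varpi_A\circ\varpi_{DA}\rangle=\mathrm{ev}\circ s\circ s=\langle1\rangle$. By (3), symmetry of $F$, and (2),
$$\langle\phi_{DA}\circ F\varpi_A\rangle=t\circ F(\mathrm{ev}\circ s)\circ m=\langle\phi_A\rangle\circ s=\langle D\phi_A\circ\varpi_{FA}\rangle.$$

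(b) By (3), $\langle\psi_{FA}\circ G\phi_A\rangle=t'\circ Gt\circ GF(\mathrm{ev})\circ G(m_F)\circ m_G$. The product formula holds componentwise.

(c) By (1), the hypotheses, and naturality of $\rho$,
$$\begin{aligned}
\langle D\rho_A\circ\psi_A\circ\rho_{DA}\rangle&=t'\circ G(\mathrm{ev})\circ m_G\circ(\rho\otimes\rho)=t'\circ G(\mathrm{ev})\circ\rho\circ m_F\\
&=t'\circ\rho_K\circ F(\mathrm{ev})\circ m_F=\langle\phi_A\rangle.\qquad\square
\end{aligned}$$

**Lemma 4.** *Let $L\dashv R$ have counit $e$, and let $L$ be an $O$-functor with $m_L$ invertible. Make $R$ an $O$-functor by $m_R^\flat=O(e)\circ m_L^{-1}$. Then $e$ respects $O$. For $O$-functors $G$ and $H$, a transformation $\rho:G\to RH$ respects $O$ if and only if $\rho^\flat:LG\to H$ does.*

*Proof.* The definition of $m_R$ reads $e\circ m_{LR}=O(e)$, which is the first claim. For the second, apply the injective operation $u\mapsto u^\flat\circ m_L$ to both sides of
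$$\rho\circ m_G=R(m_H)\circ m_R\circ O(\rho).$$
The left side becomes $\rho^\flat\circ m_{LG}$. The right side becomes
$$m_H\circ O(e)\circ m_L^{-1}\circ LO(\rho)\circ m_L=m_H\circ O(e)\circ O(L\rho)=m_H\circ O(\rho^\flat).\qquad\square$$

## 4. Proof of Theorem 1(i)–(iii)

**(i)** We have four symmetric $\otimes$-functors.

- The identity is one, and $(f^*,\alpha)$ is one by hypothesis.
- The structure that Lemma 4 puts on $f_*$ is $\lambda$. It is symmetric because $f_*s\circ\lambda$ and $\lambda\circ s$ both have adjunct $s\circ(e\otimes e)\circ\alpha^{-1}$.
- For $\otimes:\mathcal C\times\mathcal C\to\mathcal C$ take $m=\chi$. Symmetry means $(s\otimes s)\circ\chi=\chi\circ s$. Both sides induce the same permutation of the four factors. By Mac Lane's coherence theorem [ML, XI.1], two such composites of associators and symmetries are equal.

By the definitions in §2,
$$I_\iota=\mathrm{Id}_\iota,\qquad\{f^*\}=(f^*)_1,\qquad\{f_*\}=(f_*)_{\mathrm{tr}},\qquad\{\otimes\}=(\otimes)_1.$$
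So (i) follows from Lemma 3(a).

**(ii)** We first check that the five transformations respect $\otimes$.

For $a$ this is a hypothesis. For $\alpha$ it is the equation
$$\alpha\circ(\alpha\otimes\alpha)\circ\chi=f^*\chi\circ\alpha\circ(\alpha\otimes\alpha).$$
By naturality and the axioms of a symmetric monoidal functor, the iterates of $\alpha$ commute with each associator and each symmetry. They therefore commute with the composite $\chi$, which is the required equation.

The adjuncts $b^{\flat\flat}$, $\varepsilon^\flat$ and $\pi^\flat$ are built from $a^{\pm1}$, $\alpha^{-1}$ and $e$. They respect $\otimes$ by the closure properties. Hence so do $b$, $\varepsilon$ and $\pi$, by Lemma 4.

By Lemma 3(b), each line of (ii) has the form $\rho:F_t\to G_{t'}$, with $t$ and $t'$ as follows.

| $\rho$ | $t$ | $t'$ | Why $t=t'\circ\rho$ |
|---|---|---|---|
| $a$ | $a$ | $1$ | trivial |
| $b$ | $\mathrm{tr}\circ(gf)_*c$ | $\mathrm{tr}\circ g_*(\mathrm{tr})$ | definition of $c$ |
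| $\varepsilon$ | $f^*(\mathrm{tr})$ | $\mathrm{tr}\circ\bar g_*\gamma$ | definition of $\gamma$ |
| $\alpha$ | $\alpha$ | $1$ | trivial |
| $\pi$ | $\mathrm{tr}\otimes1$ | $\mathrm{tr}\circ f_*\theta$ | definition of $\theta$ |

Lemma 3(c) now gives all five statements.

**(iii)** Let $\eta$ be the unit of $f^*\dashv f_*$. Then $\pi=\lambda\circ(1\otimes\eta)$, because both sides have the same adjunct. The adjunctions give a bijection
$$\mathrm{Hom}(B,f_*[A,f^!K])\to\mathrm{Hom}(f_*(A\otimes f^*B),K),\qquad u\mapsto\hat u=\mathrm{tr}\circ f_*(\langle u^\flat\rangle\circ s).$$
Since $u=f_*(u^\flat)\circ\eta$, rules (1) and (3) and the symmetry of $\lambda$ give
$$\langle\zeta\circ u\rangle\circ s=\mathrm{tr}\circ f_*\langle u^\flat\rangle\circ\lambda\circ(\eta\otimes1)\circ s=\hat u\circ\pi.$$
Thus, for given $A,B,K$, the map $\mathrm{Hom}(B,\zeta)$ is bijective exactly when $\mathrm{Hom}(\pi,K)$ is. The Yoneda lemma finishes the proof. $\square$

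## 5. Proof of Theorem 1(iv)

### The suspended setting

Each category is now additive and has an autoequivalence $T$. A *suspended functor* is a $T$-functor whose structure map, written $j:TF\to FT$, is invertible. A transformation is *suspended* if it respects $T$. (The structure maps in [CH] are our $j^{-1}$.)

In several variables these conditions are imposed on each variable separately. Equivalently, a product of two categories is considered once with $T\times1$ and once with $1\times T$, all structure maps in the unsuspended factor being identities.

The hypotheses of [CH, §§3.1, 4, 5.1] include the following.

- The tensor product is suspended by natural isomorphisms $j_1:T(A\otimes B)\to TA\otimes B$ and $j_2:T(A\otimes B)\to A\otimes TB$.
- The functors $f^*$ are suspended.
- The associator, $s$, $\alpha$ and $a$ are suspended.

In [CH] the maps $j_1$ and $j_2$ are also required to anticommute. The proof does not use this, so it applies equally to product categories.

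Put
$$\sigma=j_2\circ j_1^{-1}:TA\otimes B\to A\otimes TB.$$
Since $s$ is suspended, $s\circ j_1=j_2\circ Ts$ and $s\circ j_2=j_1\circ Ts$. Hence
$$\sigma\circ s\circ\sigma=s.\tag{4}$$

Define a natural map $y_B:TDTB\to DB$ by $\langle y_B\rangle=\mathrm{ev}\circ\sigma$. For $u:A\to DTB$, naturality of $\sigma$ gives a fourth rule:
$$\langle y_B\circ Tu\rangle=\langle u\rangle\circ\sigma.\tag{5}$$
As $\sigma$ is invertible and $T$ is an equivalence, (5) and the Yoneda lemma show that $y$ is invertible.

The isomorphism $T^{-1}y:DT\to T^{-1}D$ is the suspension structure that [CH] puts on $D$. Indeed, our definition of $y$ is diagram 5 of their Lemma 3.1.1. Written without inverses, the conditions that $\varpi$ and $\phi$ be suspended are
$$\varpi_{TA}=y_{DTA}\circ T(Dy_A\circ\varpi_A),\tag{S1}$$
$$\phi_A\circ Fy_A\circ j_{DTA}=y_{FA}\circ T(Dj_A\circ\phi_{TA}).\tag{S2}$$

We must show that $f_*$ and the five transformations are suspended, that (S1) holds, and that the four functors of (i) satisfy (S2).

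**Step 1: adjoints and transformations.** Let $L\dashv R$ with $L$ suspended. Lemma 4 with $O=T$ gives the unique map $j_R:TR\to RT$ for which the counit is suspended. For $u:A\to RB$ it satisfies
$$(j_R\circ Tu)^\flat=T(u^\flat)\circ j_L^{-1}.$$
So $u\mapsto j_R\circ Tu$ is a bijection $\mathrm{Hom}(A,RB)\to\mathrm{Hom}(TA,RTB)$, and $j_R$ is invertible by the Yoneda lemma. Thus $f_*$ and $f^!$ are suspended.

The maps $a$ and $\alpha$ are suspended by hypothesis. Applying Lemma 4 and the closure properties to the defining equations shows that $\lambda,b,\varepsilon,\pi$ are suspended, and then that $c,\gamma,\theta$ are.

**Step 2: (S1).** By (5), (2) and (4), the right side has pairing
$$\langle Dy_A\circ\varpi_A\rangle\circ\sigma=\mathrm{ev}\circ\sigma\circ s\circ\sigma=\mathrm{ev}\circ s=\langle\varpi_{TA}\rangle.$$

**Step 3: (S2).** For the four functors of (i), $m$ is $1$, $\alpha$, $\lambda$ or $\chi$. Each of these is suspended; for $\chi$ this holds because it is a composite of associators and a symmetry. Explicitly,
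$$m\circ(j\otimes1)\circ j_1=Fj_1\circ j\circ Tm,\qquad m\circ(1\otimes j)\circ j_2=Fj_2\circ j\circ Tm.\tag{6}$$
Eliminating $j\circ Tm$ gives
$$F\sigma\circ m\circ(j\otimes1)=m\circ(1\otimes j)\circ\sigma.$$
Compose both sides with $t\circ F(\mathrm{ev})$. By (1), (3) and (5), the results are the pairings of the two sides of (S2). This proves the suspended case.

### The triangulated setting

Here [CH] assumes in addition that $f^*$ and $[-,K]$ are exact, and that $\otimes$ is exact in each variable. A morphism of exact functors is a suspended transformation. So it only remains to show that the right adjoint $(R,j_R)$ of an exact functor $(L,j_L)$ is exact. We recall the standard argument.

Let $A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}TA$ be distinguished. Choose a distinguished triangle
$$RA\xrightarrow{Ru}RB\xrightarrow{v'}C'\xrightarrow{w'}TRA.$$
Apply $L$, and extend $(e_A,e_B)$ to a morphism from the resulting triangle to the given one. Write its third component as $k^\flat$, with $k:C'\to RC$. Taking adjuncts gives $k\circ v'=Rv$ and $Rw\circ k=j_R\circ w'$.

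Thus $(1,1,k)$ maps the chosen triangle to $(Ru,\,Rv,\,j_R^{-1}\circ Rw)$. For every object $E$, the functor $\mathrm{Hom}(E,-)$ turns both triangles into long exact sequences. For the second triangle this holds because $\mathrm{Hom}(E,R-)\cong\mathrm{Hom}(LE,-)$. By the five lemma $k$ is invertible, so the second triangle is distinguished.

The same argument covers the $(-1)$-exact functors of [CH], since negating $j_L$ negates $j_R$. This completes the proof of Theorem 1. $\square$

**Remark (varying $K$).** The maps $\beta$ and $\zeta$ are also suspended in $K$, as stated in [CH]. The structure map $z:T[A,K]\to[A,TK]$ has pairing $T(\mathrm{ev})\circ j_1^{-1}$. For $t=1$, the first equation of (6) gives
$$\langle\phi\circ Fz\circ j\rangle=j\circ T(F(\mathrm{ev})\circ m)\circ j_1^{-1}=\langle[1,j]\circ z\circ T\phi\rangle.$$
This is the claim for $\beta$. It also gives the claim for $\zeta=[1,\mathrm{tr}]\circ\phi$, since $\mathrm{tr}$ is suspended.

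## 6. A general criterion

The introduction of [CH] asks for a theorem that produces such formulas systematically. It notes that the inverses in the definitions of $\gamma$ and $\theta$ are an obstacle. The following result answers this for conditions of type (M). It is not a coherence theorem for arbitrary diagrams.

**Theorem 2.** *Let $F_t,G_{t'}:(\mathcal C,K)\to(\mathcal C',K')$ be composites of products of the functors in Theorem 1(i). Let $\rho:F\to G$ be built from $a$, $\alpha$ and the units and counits of the adjunctions $f^*\dashv f_*$. The allowed operations are composition, products, whiskering by these functors, and inverting any transformation so obtained that is invertible. Then $\rho$ is duality preserving if and only if*
$$t=t'\circ\rho_K.$$

*Proof.* The units respect $\otimes$ by Lemma 4, since their adjuncts are identities. By §4 and the closure properties, $\rho$ respects $\otimes$. Lemma 3(c) gives sufficiency.

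Conversely, assume (M). The computation in Lemma 3(c) shows that $F_t=F_{t'\circ\rho_K}$. By (3),
$$t\circ Fp\circ m=t'\circ\rho_K\circ Fp\circ m\qquad\text{for every }p:A\otimes B\to K.$$
The functors $f^*$ and $\otimes$ are strong monoidal, and the right adjoint $(f_*,\lambda)$ of a strong monoidal functor is lax monoidal [Ke]. So $F$ is lax monoidal. In particular there is a map $m_0:\mathbf 1\to F\mathbf 1$ with $F\ell\circ m\circ(m_0\otimes1)=\ell$, where $\ell$ denotes the left unit isomorphisms. Take $p=\ell:\mathbf 1\otimes K\to K$ and precompose with $m_0\otimes1$. This gives $t=t'\circ\rho_K$. $\square$

In particular, the corrections in Theorem 1(ii) are forced. In each of the five lines, the map indexing $I$ is the only one for which that line holds.
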